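# The Borel equivalence relations between $\ell_p$ and $\ell_q$ are universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yin embedded $P(\omega)/\mathrm{Fin}$ into the Borel equivalence relations between $\mathbb R^\omega/\ell_p$ and $\mathbb R^\omega/\ell_q$. We show that every $\boldsymbol\Sigma^1_2$ quasi-order embeds there by a Borel family, and that no other quasi-order does. Consequently this interval contains a copy of the whole Borel reducibility order on Borel equivalence relations. Mátrai's relations $E_f$ alone realize every $K_\sigma$ quasi-order. We also give explicit necessary and sufficient conditions for $E_f\le_B E_g$.

## 1. Introduction

Write $\ell_p$ for the equivalence relation $\mathbb R^\omega/\ell_p$. For $f:[0,1]\to[0,\infty)$ and finite or infinite sequences $x,y$ in $[0,1]$, put $\rho_f(x,y)=\sum_n f(|x_n-y_n|)$. On $[0,1]^\omega$ let
$$x\,E_f\,y\iff \rho_f(x,y)<\infty .$$
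For $1\le p<\infty$, $E_{t^p}$ is Borel bireducible with $\ell_p$ [Ma, Lemma 3].

### Previous results

Dougherty and Hjorth [DH] proved that $\ell_p<_B\ell_q$ for $1\le p<q<\infty$. Mátrai [Ma] embedded every chain of $P(\omega)/\mathrm{Fin}$ between them. He also asked for which $f,g$ one has $E_f\le_B E_g$, and gave partial answers. Ding [D] related such reductions to uniform embeddability of finite metric spaces. Ding and Yin [DY] found an antichain of size continuum between $\ell_1$ and $\ell_q$. The strongest embedding theorem I know for this interval is the following.

> **Theorem (Yin [Y]).** For $1\le p<\infty$ there are relations $E_U$ ($U\subseteq\omega$) of the form $E_f$ such that $\ell_p\le_B E_U\le_B\ell_q$ for all $q>p$, and $U\subseteq^*V\iff E_U\le_B E_V$.

Outside this interval, Adams and Kechris [AK] embedded inclusion of Borel sets into the countable Borel equivalence relations. They also showed that $\le_B$ is $\boldsymbol\Sigma^1_2$-complete *as a set of pairs*, which is weaker than being universal as a quasi-order. Gao [G] reduced every analytic equivalence relation to Borel bireducibility.

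### Definitions

We use $\lesssim$, $\gtrsim$ and $\approx$ for comparisons up to multiplicative constants. A function $h$ is *almost increasing* if $h(s)\lesssim h(t)$ for $s\le t$.

A *gauge* is a Borel function $f:[0,1]\to[0,\infty)$ that vanishes exactly at $0$ and satisfies, for some $0<r\le Q$,
$$\lambda^Qf(t)\lesssim f(\lambda t)\lesssim\lambda^rf(t)\qquad(0<\lambda,t\le1).\tag{1}$$
It is *superlinear* if one can take $r>1$. Nondegenerate Orlicz functions with the $\Delta_2$ condition at $0$ are gauges, and those of reflexive Orlicz sequence spaces are superlinear.

Let $L(t)=\log_2\log_2(2/t)$, a decreasing bijection from $(0,1]$ to $[0,\infty)$. For $p\ge1$ and Lipschitz $\Phi:[0,\infty)\to[0,\infty)$, put
$$f_{p,\Phi}(t)=t^p\,2^{-\Phi(L(t))},\qquad f_{p,\Phi}(0)=0.$$
Let $\mathcal Y$ be the class of all $f_{p,\Phi}$ with $\Phi$ nondecreasing. Up to $\approx$, these are the functions $t^p\varphi(t)$ with $\varphi$ positive, almost increasing, and $\varphi(t^2)\gtrsim\varphi(t)$. This class contains all the examples constructed in [Y].

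A *Borel family* $(E_x)_{x\in X}$ is given by a Borel equivalence relation $E$ on a standard Borel space $Z$ and an $E$-invariant Borel map $\pi:Z\to X$, with $E_x=E\restriction\pi^{-1}(x)$. It *realizes* a quasi-order $R$ on $X$ if
$$x\,R\,y\iff E_x\le_BE_y.$$

### New results

**Theorem A.** *Let $1\le p<\infty$, and let $R$ be a quasi-order on a Polish space. The following are equivalent.*

1. *$R$ is $\boldsymbol\Sigma^1_2$.*
2. *$R$ is realized by a Borel family with $\ell_p<_BE_x<_B\ell_q$ for all $x$ and all $q>p$.*
3. *$R$ is realized by some Borel family.*

*In (2) one may instead require $E_f<_BE_x<_BE_g$, for any given $f,g\in\mathcal Y$ with $E_f<_BE_g$.*

Yin's quasi-order $\subseteq^*$ is $K_\sigma$. Theorem A covers all analytic and all coanalytic quasi-orders, and also, for example, relative constructibility. It gives the best possible abstract embedding theorem as well.

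**Corollary.** *For $1\le p<\infty$ one can assign to every Borel equivalence relation $E$ a Borel equivalence relation $E^*$ such that $\ell_p<_BE^*<_B\ell_q$ for all $q>p$, and*
$$E\le_BF\iff E^*\le_BF^*.$$
*Hence a partial order, definable or not, embeds between $\ell_p$ and $\ell_q$ if and only if it embeds into the Borel equivalence relations at all.*

The relations in Theorem A are direct sums of relations of the form $E_f$. Yin's theorem can also be strengthened without taking sums.

**Theorem B.** *For $1\le p<\infty$, every $K_\sigma$ quasi-order on a Polish space is realized by a Borel family $(E_{f_x})$, where the $f_x$ are continuous gauges and $\ell_p\le_BE_{f_x}\le_B\ell_q$ for all $q>p$.*

The next theorem answers Mátrai's question for two large classes of targets. Let $\mathcal T(g)$ be the set of finite sums, with repetitions allowed, of functions $t\mapsto g(\min(at,b))$ with $a>0$ and $0<b\le1$.

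**Theorem C.** *Let $f$ and $g$ be gauges.*

1. *If $g\in\mathcal Y$, then $E_f\le_BE_g$ if and only if $g/f$ is almost increasing on $(0,1]$.*
2. *If $g$ is superlinear, then $E_f\le_BE_g$ if and only if the following holds.*

   **(T)** *There is $C$ such that for every $N$ some $h\in\mathcal T(g)$ satisfies $C^{-1}f\le h\le Cf$ on $[2^{-N},1]$.*

The proof of Theorem A also strengthens the results of Adams–Kechris and Gao.

**Theorem D.** *Every $\boldsymbol\Sigma^1_2$ quasi-order on a Polish space is realized by a Borel family of countable Borel equivalence relations.*

The use of direct sums of mutually irreducible ergodic relations comes from [AK]. The new step in Theorems A and D is Lemma 6, which builds the index sets of these sums from chains of Spector–Gandy witnesses.

## 2. Reductions and finite embeddings

Implied constants may depend on the fixed gauges, but never on $N$ or on the variables. By (1), a gauge $f$ is almost increasing, and
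$$c\le a+b\ \Rightarrow\ f(c)\lesssim f(a)+f(b),\qquad \sum_{n\ge m}f(2^{-n})\lesssim f(2^{-m}).\tag{2}$$
In particular $E_f$ is a Borel equivalence relation.

We have $L(\lambda t)\le L(\lambda)+L(t)$ and $L(t^2)\le L(t)+1$. Let $\Phi$ be $c$-Lipschitz and $\varphi=2^{-\Phi\circ L}$. Then $\varphi(\lambda t)/\varphi(t)$ lies between $(\log_2(2/\lambda))^{-c}$ and $(\log_2(2/\lambda))^{c}$. It follows that each $f_{p,\Phi}$ is a gauge, and that
$$\text{for }p<q,\quad f_{q,\Psi}/f_{p,\Phi}\text{ is almost increasing and tends to }0\text{ at }0.\tag{3}$$
Moreover,
$$\varphi(s)\approx\varphi(t)\quad\text{if }t^2\le s\le t\text{ or }t/2\le s\le t.\tag{4}$$

Let $D_n=\{j2^{-n}:0\le j\le2^n\}$ and $K=\prod_nD_n$. Rounding the $n$th coordinate down to $D_n$ sends each $x\in[0,1]^\omega$ to an $E_f$-equivalent point $\bar x\in K$. So $E_f$ is bireducible with $E_f\restriction K$.

The countable group $\Gamma=\bigoplus_n\mathrm{Sym}(D_n)$ acts on $K$ by homeomorphisms. Its orbits are dense and lie inside $E_f$-classes. By the topological zero-one law [K, 8.46], every $E_f$-invariant Borel map from $K$ to a standard Borel space is constant on a comeager set.

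The following lemma is a version of arguments in [DH], [Ma] and [D]. We include a proof because we need clause (b).

**Lemma 1.** *For gauges $f,g$ the following are equivalent.*

(a) *$E_f\le_BE_g$.*

(b) *$E_f\restriction G\le_BE_g$ for some comeager Borel set $G\subseteq K$.*

(c) *There are maps $\theta^N:D_N\to[0,1]^{k_N}$, with $1\le k_N<\omega$, such that $\rho_g(\theta^N(s),\theta^N(t))\approx f(|s-t|)$ uniformly in $N,s,t$.*

*Proof.* (a)⇒(b) is trivial. For (c)⇒(a), send $x$ to the concatenation of the blocks $\theta^n(\bar x_n)$.

Assume (b), with a reduction $\Theta$. We may assume that $\Theta$ takes values in $K$. Shrink $G$ to a $\Gamma$-invariant dense $G_\delta$ set on which $\Theta$ is continuous, as are the countably many finite-valued Borel functions
$$\tau_{\gamma,l}(x)=\sum_{k\ge l}g(|\Theta(\gamma x)_k-\Theta(x)_k|)\qquad(\gamma\in\Gamma,\ l<\omega).$$
Write $G=\bigcap_jG_j$ with each $G_j$ open, and fix $x^*\in G$.

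*Step 1: a coordinatewise reduction.* We choose $0=l_0<l_1<\cdots$ and $m_0<m_1<\cdots$ recursively. At stage $j$, let $\Gamma_j$ be the finite group $\prod_{i<j}\mathrm{Sym}(D_{m_i})$. Choose $l_j$ with $\tau_{\gamma,l_j}(x^*)<2^{-j}$ for all $\gamma\in\Gamma_j$. Then choose $m_j$ so large that, whenever $x\in K$ agrees with $x^*$ below $m_j$ and $\gamma\in\Gamma_j$,

- $\gamma x\in G_j$;
- if $x\in G$, then $\tau_{\gamma,l_j}(x)<2^{-j}$ and $\Theta(\gamma x)\restriction l_j=\Theta(\gamma x^*)\restriction l_j$.

For $z\in K$, obtain $z^{(j)}$ from $x^*$ by replacing coordinate $m_i$ by $z_i$ for every $i\ge j$. This is possible because $D_i\subseteq D_{m_i}$. For each $j$ we have $z^{(0)}\in\Gamma_jz^{(j)}$, so $z^{(0)}\in G_j$. Hence $z^{(0)}\in G$, and all $z^{(j)}$ lie in $G$.

On the block $B_j=[l_j,l_{j+1})$, the $\rho_g$-distance between $\Theta(z^{(0)})$ and $\Theta(z^{(j)})$ is less than $2^{-j}$. Also $z^{(j)}=\gamma z^{(j+1)}$, where $\gamma\in\Gamma_{j+1}$ exchanges $x^*_{m_j}$ and $z_j$ in coordinate $m_j$. Therefore
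$$\Theta(z^{(j)})\restriction B_j=\Theta(\gamma x^*)\restriction B_j,$$
which depends only on $z_j$. Call it $T_j(z_j)$.

Thus $\Theta(z^{(0)})$ is $E_g$-equivalent to the concatenation of the $T_j(z_j)$. Putting $d_j(s,t)=\rho_g(T_j(s),T_j(t))$, we obtain for $z,z'\in K$
$$\sum_jf(|z_j-z'_j|)<\infty\iff\sum_jd_j(z_j,z'_j)<\infty.\tag{5}$$

*Step 2: uniform bounds.* We claim that there is $n$ such that, for every $N$, some $j\ge N$ admits no pair $s,t\in D_N$ of either of the following types:

- (I) $f(|s-t|)\le2^{-n}$ and $d_j(s,t)>2^nf(|s-t|)$;
- (II) $f(|s-t|)>2^nd_j(s,t)$.

Suppose not. Then for each $n$ there is $N_n$ such that every $j\ge N_n$ admits such a pair in $D_{N_n}$. These pairs have $s\ne t$, so for fixed $n$ their values $f(|s-t|)$ are bounded away from $0$. For each $n$ one type occurs for infinitely many $j$. Restrict to infinitely many $n$ for which this type is the same.

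For type (I), choose pairwise disjoint finite sets $J_n$, and corresponding pairs $s_j,t_j$ for $j\in J_n$, such that
$$2^{-n}\le\sum_{j\in J_n}f(|s_j-t_j|)\le2^{1-n}.$$
Then $\sum_{j\in J_n}d_j(s_j,t_j)\ge1$. For type (II), arrange instead that the displayed sum lies in $[1,1+\sup f]$. Then $\sum_{j\in J_n}d_j(s_j,t_j)\lesssim2^{-n}$. Setting $s_j=t_j=0$ for all other $j$ contradicts (5) in both cases. This proves the claim.

Choose $m$ with $f\le2^{-n}$ on $[0,2^{-m}]$. Given $N$, take $j$ from the claim for $N+m$, and put $\theta^N(s)=T_j(2^{-m}s)$. Since $f(2^{-m}t)\approx f(t)$, this gives (c). ∎

## 3. Proof of Theorem C

### Constructing reductions

Superposing maps at different scales goes back, in this setting, to [DH] and [Ma, Theorem 16].

**Lemma 2.** *For any gauges $f,g$, condition* (T) *implies $E_f\le_BE_g$.*

*Proof.* Given $a>0$ and $0<b\le1$, define $\sigma=(\sigma_i)_{0\le i\le\lceil a/b\rceil}$ on $[0,1]$ by
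$$\sigma_i(t)=\max(0,\,b-|at-ib|).$$
Let $s<t$ and $\delta=\min(a(t-s),b)$. At most four of the numbers $|\sigma_i(s)-\sigma_i(t)|$ are nonzero, and each is at most $\delta$.

One of them is at least $\delta/2$. To see this, put $u=as/b$, $v=at/b$ and $i=\lfloor u\rfloor$.

- If $v\le i+1$, coordinate $i$ changes by $a(t-s)$.
- If $i+1<v<i+2$, the absolute changes in coordinates $i$ and $i+2$ sum to $a(t-s)$.
- If $v\ge i+2$, the absolute changes in coordinates $i$ and $i+1$ sum to $b$.

Hence $\rho_g(\sigma(s),\sigma(t))\approx g(\min(a|s-t|,b))$, with constants depending only on $g$. Concatenating one such map for each summand of the function $h$ in (T) gives Lemma 1(c). ∎

**Lemma 3.** *Let $f,g$ be gauges. Suppose that for each $N$ there are nonnegative integers $w_j(n)$, for $j\in\mathbb Z$ and $-1\le n\le N$, such that:*

- *only finitely many are nonzero, and $w_j(n)=0$ for $n<\max(j,0)$;*
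- *$w_j(n)$ is nondecreasing in $n$;*
- *uniformly in $N$,*
$$\sum_{j\le n}w_j(n)g(2^{j-n})\approx f(2^{-n})\qquad(0\le n\le N).\tag{6}$$

*Then* (T) *holds.*

*Proof.* Put
$$h(t)=\sum_{n=0}^N\sum_{j\le n}\bigl(w_j(n)-w_j(n-1)\bigr)\,g\bigl(\min(2^jt,2^{j-n})\bigr).$$
Let $t=2^{-m}$ with $0\le m\le N$. The terms with $n\le m$ telescope to $\sum_{j\le m}w_j(m)g(2^{j-m})\approx f(t)$. By (6) and (2), the other terms contribute $\lesssim\sum_{n>m}f(2^{-n})\lesssim f(t)$. Between consecutive powers of $2$, both $h$ and $f$ change by uniformly bounded factors. So $h\approx f$ on $[2^{-N},1]$. ∎

**Lemma 4.** *If $f,g$ are gauges and $g/f$ is almost increasing, then $E_f\le_BE_g$. If $g$ is fixed and such an $f$ depends on a parameter in a Borel way, the reductions can be chosen jointly Borel.*

*Proof.* Apply Lemma 3 with $w_j=0$ for $j\ne0$ and
$$w_0(n)=\Bigl\lceil\max_{0\le m\le n}\frac{f(2^{-m})}{g(2^{-m})}\Bigr\rceil\approx\frac{f(2^{-n})}{g(2^{-n})}.$$
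Rounding up costs only a constant factor, because the maximum is at least $f(1)/g(1)$. The $n$th block of the resulting reduction is determined by $\bar x_n$ and the integers $w_0(0),\dots,w_0(n)$. This proves the last assertion. ∎

### Necessity in Theorem C(1)

**Lemma 5.** *Let $g=f_{p,\Psi}$, $\psi=2^{-\Psi\circ L}$, and $\psi_*(\lambda)=\min_{[\lambda,1]}\psi$. Let $f$ be a gauge with $E_f\le_BE_g$.*

(a) *$f(\lambda)\gtrsim\lambda^p\psi_*(\lambda)$ for $0<\lambda\le1$.*

(b) *If $\Psi$ is nondecreasing, then $g/f$ is almost increasing.*

*Proof.* By (1) and (4), it suffices to consider arguments that are powers of $2$. Let $t=2^{-m}$ and $\lambda=2^{-n}$, and take $\theta=\theta^{m+n}$ from Lemma 1. Put
$$a_i=|\theta_i(t)-\theta_i(0)|,\qquad\delta_{ik}=|\theta_i(k\lambda t)-\theta_i((k-1)\lambda t)|\quad(1\le k\le1/\lambda).$$
Discard the indices $i$ with $a_i=0$. Then
$$\sum_ig(a_i)\approx f(t),\qquad\lambda\sum_{i,k}g(\delta_{ik})\lesssim f(\lambda t).\tag{7}$$

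We have $\sum_k\delta_{ik}\ge a_i$. Decrease the $\delta_{ik}$ so that equality holds; this preserves (7). Those $\delta_{ik}$ that are at least $\lambda a_i/2$ then sum to at least $a_i/2$. By convexity of $s^p$ and by (4),
$$\lambda\sum_kg(\delta_{ik})\gtrsim(\lambda a_i)^p\min_{[\lambda a_i,a_i]}\psi.$$
If $a_i\le\lambda$, this minimum is $\approx\psi(a_i)$ by (4). If $a_i>\lambda$, it is at least $\psi_*(\lambda^2)\gtrsim\psi_*(\lambda)$, again by (4). Therefore
$$f(\lambda t)\gtrsim\lambda^p\sum_ig(a_i)\min\Bigl(1,\frac{\psi_*(\lambda)}{\psi(a_i)}\Bigr).\tag{8}$$
Taking $t=1$ and using $\psi\le1$ gives (a).

For (b), note that (1) and (7) give $a_i^Q\lesssim g(a_i)\lesssim f(t)\lesssim t^r$ for fixed $Q,r>0$. Hence $L(a_i)\ge L(t)-O(1)$. As $\Psi$ is nondecreasing and Lipschitz, $\psi(a_i)\lesssim\psi(t)$. Also $\psi_*(\lambda)=\psi(\lambda)\ge\psi(\lambda t)$, and $\psi(\lambda t)\le\psi(t)$. So (8) yields
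$$f(\lambda t)\gtrsim\lambda^pf(t)\frac{\psi(\lambda t)}{\psi(t)}=f(t)\frac{g(\lambda t)}{g(t)},$$
which is (b). ∎

Lemmas 4 and 5(b) prove Theorem C(1).

### Necessity in Theorem C(2)

Sufficiency is Lemma 2. Suppose that $E_f\le_BE_g$ and that $g$ satisfies (1) with $r>1$. Fix $N$ and take $\theta=\theta^N$ from Lemma 1. For $n\le N$ and $x\in[0,1)$, put
$$M^i_n(x)=2^n(\theta_i(v)-\theta_i(u)),$$
where $[u,v)$ is the dyadic interval of length $2^{-n}$ containing $x$. Each $(M^i_n)_n$ is a martingale for Lebesgue measure $\mathbb P$. We have $|M^i_n|\le2^n$, and
$$\sum_ig(2^{-n}|M^i_n(x)|)\approx f(2^{-n})\quad\text{for every }x.\tag{9}$$

For $j\in\mathbb Z$ let
$$W_j(n)=\sum_i\mathbb P\bigl(\max_{m\le n}|M^i_m|\ge2^j\bigr).$$
This is nondecreasing in $n$ and vanishes for $j>n$. We claim that
$$\sum_{j\le n}W_j(n)g(2^{j-n})\approx f(2^{-n}).\tag{10}$$
The lower bound follows by integrating (9) and splitting according to $2^j\le|M^i_n|<2^{j+1}$.

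For the upper bound, use Doob's maximal inequality in the form
$$\mathbb P\bigl(\max_{m\le n}|M^i_m|\ge2^j\bigr)\le2^{1-j}\,\mathbb E\bigl[|M^i_n|\,;\ |M^i_n|\ge2^{j-1}\bigr].$$
Put $y_i=2^{-n}|M^i_n|$. The left side of (10) is then at most $\sum_i\mathbb E\sum_s(2y_i/s)g(s)$, where $s$ ranges over the powers of $2$ with $s\le\min(1,2y_i)$. For these $s$, (1) gives $g(s)\lesssim(s/y_i)^rg(y_i)$. Since $r>1$, the inner sum is $\lesssim g(y_i)$. Now (9) proves (10).

It remains to make the weights integers. If $W_j(n)>0$, then $|M^i_m|\ge2^j$ somewhere, for some $i$ and some $m\le n$. Since $M^i_m$ is an average of values of $M^i_n$, also $|M^i_n|\ge2^j$ somewhere. By (9), $g(2^{j-n})\lesssim f(2^{-n})$. Applying (2) at the largest such $j$ gives
$$\sum_{j:\,W_j(n)>0}g(2^{j-n})\lesssim f(2^{-n}).$$
So $w_j(n)=\lceil W_j(n)\rceil$ satisfies (6). The $N+1$ series in (6) converge, so we may set $w_j=0$ for all sufficiently negative $j$ and lose at most a factor of $2$. With $w_j(-1)=0$, Lemma 3 gives (T). ∎

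## 4. Proofs of Theorems A and D

Let $\mathcal N=\omega^\omega$. We use two classical theorems.

- **Spector–Gandy** [Mo, 4F.3]. If $P\subseteq\mathcal N^k$ is $\Pi^1_1$, there is an arithmetical set $H$ such that, for all $u$, $\;P(u)\iff\exists v\in\Delta^1_1(u)\ H(u,v)$.
- **Selection** [Mo, 4D.4, relativized]. Suppose $B\subseteq\mathcal N^2$ is $\Delta^1_1(c)$ and every section $B_w$ has a member in $\Delta^1_1(c,w)$. Then there is a Borel function $w\mapsto v(w)\in B_w$.

### Coding a quasi-order by maps over a base

**Lemma 6.** *Let $R$ be a $\boldsymbol\Sigma^1_2$ quasi-order on $\mathcal N$. There are a standard Borel space $A$ and Borel maps $b:A\to\mathcal N^2$ and $e:A\to\mathcal N$ such that each $A_x=e^{-1}(x)$ is nonempty, and the following are equivalent for all $x,y$.*

(i) *$x\,R\,y$.*

(ii) *There is a Borel injection $h:A_x\to A_y$ with $b\circ h=b$.*

(iii) *There is a Borel map $h:A_x\to A_y$ with $b\circ h=b$.*

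*Proof.* Fix a parameter $c$ and a $\Pi^1_1$ set $P$ with $x\,R\,y\iff\exists z\,P(c,x,y,z)$. Add a dummy variable $w$ to $P$ and apply the Spector–Gandy theorem. This gives an arithmetical $H$ such that, *for every $w$*,
$$P(c,x,y,z)\iff\exists v\in\Delta^1_1(c,x,y,z,w)\ \ H(c,x,y,z,w,v).\tag{11}$$

Let $A$ consist of all finite tuples of elements of $\mathcal N$ of the form
$$a=(w,x_0;\ z_1,v_1,x_1;\ \dots;\ z_n,v_n,x_n),\qquad n\ge0,$$
such that $H(c,x_{i-1},x_i,z_i,w,v_i)$ holds for $1\le i\le n$. We do not require the $v_i$ to be hyperarithmetical in anything, so $A$ is a Borel subset of $\bigsqcup_n\mathcal N^{3n+2}$. Put $b(a)=(w,x_0)$ and $e(a)=x_n$. Note that $(w,x)\in A_x$ for every $w$.

(i)⇒(ii). Fix $z$ with $P(c,x,y,z)$. By (11) and the selection theorem, there is a Borel function $v$ with $H(c,x,y,z,w,v(w))$ for all $w$. For $a\in A_x$ with first entry $w$, let $h(a)$ be $a$ followed by $(z,v(w),y)$.

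(ii)⇒(iii) is trivial.

(iii)⇒(i). The map $w\mapsto h((w,x))$ is Borel, so it is $\Delta^1_1(w_0)$ for some $w_0\in\mathcal N$. Evaluate it at $w_0$ itself. The value is a tuple
$$(w_0,x_0;\ z_1,v_1,x_1;\ \dots;\ z_n,v_n,x_n)\in A$$
with $x_0=x$ and $x_n=y$, and all its entries are $\Delta^1_1(w_0)$. In particular $v_i\in\Delta^1_1(c,x_{i-1},x_i,z_i,w_0)$ for each $i$. By (11), $P(c,x_{i-1},x_i,z_i)$ holds, so $x_{i-1}\,R\,x_i$. Since $R$ is reflexive and transitive, $x\,R\,y$. ∎

A $\boldsymbol\Sigma^1_2$ quasi-order on any Polish space can be transported to a Borel subset of $\mathcal N$ and then extended by the diagonal. So it suffices to realize quasi-orders on $\mathcal N$.

### Direct sums

Let $(F_\xi)_{\xi\in\mathcal N^2}$ be equivalence relations on a nonempty Polish space $Y$, with $\{(\xi,u,u'):u\,F_\xi\,u'\}$ Borel. Let "$\xi$-large" mean either "comeager", or "of $\mu_\xi$-measure one" for a Borel assignment $\xi\mapsto\mu_\xi$ of probability measures. Call the family *rigid* if:

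- (R1) every $F_\xi$-invariant Borel map into a standard Borel space is constant on a $\xi$-large set;
- (R2) for $\xi\ne\eta$, no restriction of $F_\xi$ to a $\xi$-large Borel set is Borel reducible to $F_\eta$.

**Lemma 7.** *Let $(F_\xi)$ be rigid, and let $R,A,b,e$ be as in Lemma 6. On $A\times Y$ define*
$$(a,u)\,E\,(a',u')\iff a=a'\ \text{ and }\ u\,F_{b(a)}\,u'.$$
*Then the Borel family $E_x=E\restriction(A_x\times Y)$ realizes $R$.*

*Proof.* If $x\,R\,y$, take $h$ from Lemma 6(ii). Then $(a,u)\mapsto(h(a),u)$ reduces $E_x$ to $E_y$.

Conversely, let $(\Theta_1,\Theta_2):A_x\times Y\to A_y\times Y$ be a Borel reduction. For each $a\in A_x$, the map $\Theta_1(a,\cdot)$ is $F_{b(a)}$-invariant. By (R1) there is a unique $h(a)\in A_y$ such that
$$Y_a=\{u:\Theta_1(a,u)=h(a)\}$$
is $b(a)$-large. Category and measure quantifiers preserve Borel sets [K, 16.1, 17.25], so $h$ has a Borel graph and is therefore Borel.

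On $Y_a$, the map $\Theta_2(a,\cdot)$ reduces $F_{b(a)}$ to $F_{b(h(a))}$. By (R2), $b(h(a))=b(a)$. Lemma 6 now gives $x\,R\,y$. ∎

### Proof of Theorem A

(2)⇒(3) is trivial.

(3)⇒(1) is the standard computation (compare [AK]). The relation $E_x\le_BE_y$ says that there exists a code for a Borel function whose input-output pairs all satisfy the Borel conditions defining a reduction. The set of codes is $\boldsymbol\Pi^1_1$, and on that set the graph of the coded function has a uniform $\boldsymbol\Sigma^1_1$ definition. So the condition on the code is $\boldsymbol\Pi^1_1$, and $R$ is $\boldsymbol\Sigma^1_2$.

Now assume (1). Let $f=f_{p,\Phi}$ and $g=f_{q,\Psi}$ be members of $\mathcal Y$ with $E_f<_BE_g$. We realize $R$ strictly between $E_f$ and $E_g$.

By Theorem C(1) and (3), $p\le q$. If $p<q$, replace $g$ by $f_{p,\Phi+\mathrm{id}}$. By the same two facts, the new relation lies strictly above $E_f$ and below the old $E_g$. So we may assume $p=q$.

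*A rigid family in the interval.* Put $\Lambda(u)=\max_{[0,u]}(\Psi-\Phi)$. This function is Lipschitz and nondecreasing. Since $g/f$ is almost increasing, $\Lambda-(\Psi-\Phi)$ is bounded. Since $f\not\approx g$, the function $\Lambda$ is unbounded.

Choose $0=u_0<u_1<\cdots$ with $\Lambda(u_{k+1})-\Lambda(u_k)\ge k$. For $S\subseteq\omega$ put
$$\Lambda_S(u)=\sum_{k\in S}\bigl(\Lambda(\min(u,u_{k+1}))-\Lambda(\min(u,u_k))\bigr),\qquad f_S=f_{p,\Phi+\Lambda_S}.$$
Both $\Lambda_S$ and $\Lambda-\Lambda_S$ are Lipschitz and nondecreasing. Hence $f_S\in\mathcal Y$, and both $f_S/f$ and $g/f_S$ are almost increasing. By Lemma 4,
$$E_f\le_BE_{f_S}\le_BE_g,\tag{12}$$
and the second reduction has witnesses $\Theta_S$ with $(S,u)\mapsto\Theta_S(u)$ Borel.

For $k\in S\setminus T$, the function $\Lambda_T-\Lambda_S$ drops by at least $k$ across $[u_k,u_{k+1}]$. So if $S\setminus T$ is infinite, then $f_T/f_S$ is not almost increasing, and $E_{f_S}\not\le_BE_{f_T}$ by Theorem C(1).

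Fix a Borel assignment $\xi\mapsto S_\xi$, for $\xi\in\mathcal N^2$, of pairwise almost disjoint infinite subsets of $\omega$. For example, use distinct branches of $2^{<\omega}$. Let $F_\xi=E_{f_{S_\xi}}\restriction K$. These relations are pairwise incomparable. With "large" meaning "comeager", (R1) is the zero-one law from Section 2, and (R2) follows from Lemma 1. So Lemma 7 gives a Borel family $(E_x)$ realizing $R$.

*The bounds.* Since $A_x\ne\emptyset$, some $F_\xi$ reduces to $E_x$. By (12), $E_f\le_BE_x$.

Fix a Borel injection $\iota:A\to2^\omega$. Send $(a,u)$ to the interleaving of $\Theta_{S_{b(a)}}(u)$ with a sequence that lists each digit of $\iota(a)$ infinitely often, in a fixed pattern. This reduces $E_x$ to $E_g$.

Both inequalities are strict. If $E_x\le_BE_f$, then by (12) some $F_\xi$ reduces to every $F_\eta$, which is false. If $E_g\le_BE_x$, the $A_x$-coordinate of the reduction is constant on a comeager subset of $K$. Lemma 1 then gives $E_g\le_BF_\xi$ for some $\xi$. By (12), every $F_\eta$ reduces to $F_\xi$, which is again false.

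Finally, statement (2) follows by taking $f(t)=t^p$ and $g(t)=t^p/\log_2(2/t)$. Indeed, Theorem C(1) gives $\ell_p<_BE_g\le_B\ell_q$ for all $q>p$. ∎

### Proof of the Corollary

The Borel codes for equivalence relations on Borel subsets of $\mathcal N$ form a $\boldsymbol\Pi^1_1$ subset of $\mathcal N$. By the computation in (3)⇒(1), Borel reducibility between the coded relations is $\boldsymbol\Sigma^1_2$. Add the diagonal to obtain a quasi-order on $\mathcal N$, and apply Theorem A. Let $E^*=E_x$, where $x$ codes a Borel isomorphic copy of $E$. ∎

### Proof of Theorem D

Adams and Kechris [AK, §4] construct countable Borel equivalence relations $F_\xi$ on a fixed Polish space, together with $F_\xi$-ergodic probability measures $\mu_\xi$. Both depend in a Borel way on $\xi\in2^\omega$. For $\xi\ne\eta$, no restriction of $F_\xi$ to a $\mu_\xi$-conull Borel set is Borel reducible to $F_\eta$.

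Reindexed by $\mathcal N^2$, this is a rigid family. The relations that Lemma 7 produces from it have countable classes. ∎

## 5. Proof of Theorem B

Let $\Omega=\prod_k\{k^2,\dots,k^2+k\}$. Every member of $\Omega$ is a strictly increasing sequence. Put
$$\alpha\preceq\beta\iff\sup_k(\alpha_k-\beta_k)<\infty.$$

*Step 1: every $K_\sigma$ quasi-order $R$ Borel reduces to $\preceq$.* This is essentially Rosendal's argument [R]. Passing to a metrizable compactification and adding the diagonal, we may assume that the space is compact. Write $R$ as an increasing union of compact sets $R_n$, with $R_0$ the diagonal and $R_n\circ R_n\subseteq R_{n+1}$.

Let $(U_k)$ list a countable base, with each member listed infinitely often. Let $\delta_k(x)$ be the least $n<k$ such that $u\,R_n\,x$ for some $u\in U_k$, and let $\delta_k(x)=k$ if there is none. The functions $\delta_k$ are Borel, since projections of $K_\sigma$ sets are $K_\sigma$.

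If $x\,R_m\,y$, then $\delta_k(y)\le\delta_k(x)+m+1$ for all $k$. If $x\,R\,y$ fails, then for every $n$ there is $k>n$ such that $x\in U_k$ and $U_k\times\{y\}$ is disjoint from $R_n$. For this $k$ we have $\delta_k(x)=0$ and $\delta_k(y)>n$. So $x\mapsto(k^2+k-\delta_k(x))_k$ is a reduction.

*Step 2: the gauges.* Let $e_0=0$ and $e_{k+1}=e_k+2(k+1)^2$. For $\alpha\in\Omega$, define a $1$-Lipschitz function by
$$\Phi_\alpha(u)=\min(\alpha_k,\ u-e_k,\ e_{k+1}-u)\qquad(e_k\le u\le e_{k+1}).$$
Put $f_\alpha=f_{p,\Phi_\alpha}$. The relations $E_{f_\alpha}$ form a Borel family. By (3) and Lemma 4, $E_{f_\alpha}\le_B\ell_q$ for all $q>p$.

Define $s_k$ by $L(s_k)=e_k$. Since $\Phi_\beta(e_k)=0$ for every $\beta\in\Omega$, (4) gives, uniformly in $k$,
$$s_k^{-p}f_\beta(s_kt)\approx\begin{cases}t^p,&s_k\le t\le1,\\ f_\beta(t),&0<t\le s_k.\end{cases}\tag{13}$$
Thus $\lceil s_k^{-p}\rceil f_\beta(s_kt)\approx t^p$ on $[s_k,1]$. By Lemma 2, $\ell_p\le_BE_{f_\beta}$.

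*Step 3: $E_{f_\alpha}\le_BE_{f_\beta}$ implies $\alpha\preceq\beta$.* Apply Lemma 5(a) at the point $\lambda$ with $L(\lambda)=(e_k+e_{k+1})/2$. There $f_\alpha(\lambda)=\lambda^p2^{-\alpha_k}$, and the maximum of $\Phi_\beta$ on $[0,L(\lambda)]$ is $\beta_k$. So $2^{-\alpha_k}\gtrsim2^{-\beta_k}$ uniformly in $k$, which says that $\alpha\preceq\beta$.

*Step 4: $\alpha\preceq\beta$ implies $E_{f_\alpha}\le_BE_{f_\beta}$.* Since $\log_2(1/s_{k+1})=2^{e_{k+1}}-1\ge\alpha_k$, we have $2^{-\alpha_k}s_{k+1}^{-p}\ge1$. Define $h_n\in\mathcal T(f_\beta)$ by
$$h_n(t)=f_\beta(t)+\sum_{k\le n}\bigl\lceil2^{-\alpha_k}s_{k+1}^{-p}\bigr\rceil\,f_\beta(s_{k+1}t).$$
Let $t\in[s_{j+1},s_j]$ with $j\le n$, and put $u=L(t)$. By (13), the terms with $k<j$ sum to $\lesssim f_\beta(t)$, and those with $k\ge j$ sum to $\approx2^{-\alpha_j}t^p$. Hence
$$h_n(t)\approx t^p\max\bigl(2^{-\alpha_j},\,2^{-\beta_j},\,2^{-(u-e_j)},\,2^{-(e_{j+1}-u)}\bigr)\approx f_\alpha(t),$$
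where the last step uses $2^{-\beta_j}\lesssim2^{-\alpha_j}$. The constants do not depend on $n$, and $s_n\to0$. So (T) holds, and Lemma 2 gives $E_{f_\alpha}\le_BE_{f_\beta}$.

Thus $(E_{f_\alpha})_{\alpha\in\Omega}$ realizes $\preceq$ in the required interval. Composing with the reduction from Step 1 proves the theorem. ∎
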